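\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Non-K\"ahler manifolds in the homotopy type of a K\"ahler threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact K\"ahler threefold with finite fundamental group is homotopy equivalent to infinitely many pairwise non-homeomorphic smooth manifolds, none of which is homeomorphic to a K\"ahler manifold. On the other hand, a single simply connected homotopy type may contain infinitely many pairwise non-homeomorphic smooth projective threefolds.
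\end{abstract}
\maketitle

\section{Introduction}

The homotopy type of a compact K\"ahler manifold is subject to many restrictions. Much less is known about further restrictions on its homeomorphism type. For simply connected smooth $4$-manifolds there are none, by Freedman's classification. In this paper we show that in real dimension six such restrictions occur in every simply connected K\"ahler homotopy type. The main results are Theorems \ref{thm:main}, \ref{thm:example} and \ref{thm:volume}.

\subsection{Every simply connected K\"ahler threefold is homotopy equivalent to many non-K\"ahler manifolds}
Libgober and Wood \cite{LW} showed that $\PP^3$ is the only K\"ahler manifold in its homotopy type. Schreieder and Tasin \cite{ST19} found infinitely many non-K\"ahler manifolds in the homotopy type of a simply connected K\"ahler threefold $X$ in two cases: when $X$ is spin with $H^3(X,\Z)=0$, and when $H_2(X,\Z)\simeq\Z$. We remove these assumptions.

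\begin{theorem}\label{thm:main}
Let $X$ be a compact K\"ahler threefold with finite fundamental group. Then the oriented homotopy type of $X$ contains infinitely many pairwise non-homeomorphic closed smooth manifolds, none of which is homeomorphic to a K\"ahler manifold.
\end{theorem}

In fact, $X$ may be any closed oriented $6$-manifold such that $H_2(X,\Q)$ is nonzero and spanned by spheres, see Theorem \ref{thm:general}.

The condition $H^3(X,\Z)=0$ in \cite[Theorem 1]{ST19} excludes all Calabi--Yau threefolds and all spin threefolds of general type. Accordingly, it is asked in \cite[Section 4]{ST19} whether a non-K\"ahler manifold with large $b_2$ can have the oriented homotopy type of a variety of general type. The answer is positive.

\begin{corollary}
Every simply connected smooth projective threefold of general type has the oriented homotopy type of infinitely many pairwise non-homeomorphic non-K\"ahler manifolds.
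\end{corollary}

As in \cite{ST19}, we make the first Pontryagin class highly divisible and apply Mori theory to a hypothetical K\"ahler structure. Two new difficulties arise. Without the spin condition, we meet blow-ups of curves, whose exceptional divisors can lie in infinitely many cohomology classes. Without the condition on $H^3$, we meet minimal threefolds with $c_1^3=c_1c_2=0$, whose Chern numbers say nothing about the divisibility of $p_1$.

\subsection{A homotopy type may contain infinitely many projective threefolds}
The example of $\PP^3$ suggests that all but finitely many manifolds in a given homotopy type might be non-K\"ahler. This strengthening of Theorem \ref{thm:main} is false.

\begin{theorem}\label{thm:example}
There are infinitely many pairwise non-homeomorphic simply connected smooth projective threefolds with the same oriented homotopy type. They can be chosen with $b_2=11$ and $H^3(-,\Z)=0$.
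\end{theorem}

The examples are conic bundles, distinguished by the divisibility of their discriminant curves. This invariant also appears in the diffeomorphism classification of Mori fibre spaces by Hao, Su and Yang \cite{HSY}.

\subsection{The cubic form detects big divisors}
Let $X$ be a smooth projective threefold of Picard number $\rho$. Its \emph{positive index cone} consists of the classes $x\in N^1(X)_\R$ such that $x^3>0$ and the form $(y,z)\mapsto xyz$ has signature $(1,\rho-1)$. It contains the ample cone, possibly as a very thin subcone. The next result allows us to exclude Calabi--Yau structures without knowing their ample cones.

\begin{theorem}\label{thm:volume}
Let $X$ be a smooth projective threefold, and let $\Omega$ be the connected component of the positive index cone which contains the ample cone. Then every $D\in\Omega$ is big, and $\vol(D)\geq D^3$.
\end{theorem}

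The idea of looking for big classes in this cone comes from Wilson's work on Calabi--Yau threefolds with given cubic form and second Chern class \cite{Wi,Wi3}; see also the recent preprints \cite{BCY}.

\begin{remark}
Some assumption on the fundamental group is needed in Theorem \ref{thm:main}, since every homotopy $6$-torus is homeomorphic to the torus. We do not treat arbitrary infinite fundamental groups, and our method does not extend to higher dimensions.
\end{remark}

\subsection{Conventions}
Varieties are complex, and manifolds are closed and connected unless a boundary is mentioned. For an oriented $6$-manifold $X$, we put $V=H^2(X,\Z)/\mathrm{torsion}$, with the cubic form $F(x)=x^3$. We identify $H^4(X,\Z)/\mathrm{torsion}$ with $V^\vee$ and regard $p_1$ and $c_2$ as elements of $V^\vee$. By Novikov's theorem \cite{No}, the isomorphism class of the \emph{triple} $(V,F,p_1)$ is a homeomorphism invariant; a change of orientation is compensated by $x\mapsto -x$. A \emph{Calabi--Yau threefold} is a smooth projective threefold with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$.

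\section{Preliminaries}\label{sec:prelim}

\subsection{Changing the Pontryagin class}
We need the following standard application of surgery \cite{Wa}.

\begin{lemma}\label{lem:surgery}
Let $X$ be a smooth oriented $6$-manifold such that $H_2(X,\Q)$ is spanned by spheres. There is an integer $N>0$ such that each $p\in p_1(X)+NV^\vee$ satisfies $h^*p=p_1(M)$ for some orientation-preserving homotopy equivalence $h:M\to X$ from a smooth manifold.
\end{lemma}

\begin{proof}
Let $T=S^2\times D^4$. Via $T/\partial T\to S^4$, a generator of $\pi_4(G/O)\simeq\Z$ defines a normal invariant of $T$ relative to the boundary, with nonzero first Pontryagin class. The surgery obstruction in $L_6(\Z)=\Z/2$ is additive under stacking in the $D^4$-direction. Hence twice this invariant is realized by a homotopy equivalence $T'\to T$ which is a diffeomorphism on the boundary.

If $\alpha\in H_2(X,\Z)$ is spherical, then $2\alpha$ is represented by an embedded sphere with trivial normal bundle. Replacing its tubular neighbourhood by $T'$ changes $p_1$ by a fixed nonzero multiple of the Poincar\'e dual of $\alpha$. These duals form a subgroup of finite index in $V^\vee$.
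\end{proof}

\subsection{Birational geometry of threefolds}
Every compact K\"ahler threefold deforms to a projective one, by a theorem of Lin \cite{Lin}. Let $Y$ be a smooth projective threefold. If $K_Y$ is not nef, then by Mori \cite{Mo} one of the following holds:
\begin{itemize}
\item $Y$ is the blow-up of a smooth projective threefold along a smooth curve;
\item $Y$ contains a divisor $E$ such that $(E,\OO_E(E))$ is $(\PP^2,\OO(-1))$, $(\PP^2,\OO(-2))$ or $(Q,\OO(-1))$, with $Q$ an integral quadric;
\item $Y$ is Fano, or a del Pezzo fibration or conic bundle of relative Picard number one over a smooth base.
\end{itemize}
For any prime divisor $E\subset Y$, Riemann--Roch gives
\begin{equation}\label{eq:RR}
12\chi(\OO_E)=E(E+K_Y)(2E+K_Y)+c_2(Y)E.
\end{equation}
As $p_1=K_Y^2-2c_2$, we get $p_1(Y)E=4,7,2$, respectively, in the second case. If $E$ is any smooth divisor, then $p_1(Y)E=3\operatorname{sign}(E)+E^3$.

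We use the log minimal model program for threefolds \cite{FA}. If $K_Y$ is nef, then it is semiample \cite{FA}, and $c_2(Y)$ is nonnegative on nef divisors \cite{Mi87}. A flop $Y^+$ of $Y$ is smooth \cite{Ko89}. If $D$ is negative on the flopping curves and $D^+$ is its transform, then
\begin{equation}\label{eq:flop}
c_2(Y)D\geq c_2(Y^+)D^+.
\end{equation}
Indeed, a neighbourhood of the flopping curves can be deformed, together with its flop, so that they break up into disjoint $(-1,-1)$-curves $C_i$ \cite{Fr}. A computation in this neighbourhood gives $c_2(Y^+)D^+=c_2(Y)D+2\sum D C_i$, see \cite[Section 1]{Wi}.

\section{Cubic forms}\label{sec:cubic}

Let $V\neq0$ be a lattice of rank $\rho$ with an integral symmetric trilinear form $xyz$, and put $F(x)=x^3$. We view $xy$ as a linear form, write $Q_x(y,z)=xyz$, and fix a norm on $V_\R$. We assume that $F$ is \emph{nondegenerate}, meaning that $Q_x$ is nondegenerate for some $x$. This holds for K\"ahler threefolds by Hard Lefschetz.

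\subsection{The positive index cone}
Define the positive index cone in $V_\R$ as in the introduction. It is semialgebraic, so it has finitely many components. Let $\Omega$ be one of them.

\begin{lemma}\label{lem:flow}
Suppose that $Q_e$ has at most one positive eigenvalue and that $e(x+te)^2>0$ for $0\leq t\leq t_0$. If $x$ lies in $\Omega$, respectively in $\Ob$, then so does $x+t_0e$.
\end{lemma}

\begin{proof}
By approximation, we may assume $x\in\Omega$. Suppose that $z$ is the first point of the segment outside $\Omega$. Since $F$ increases along the segment, $z^3>0$, and so $Q_z$ has a kernel vector $k\neq0$. From $Q_e(z,z)>0$ and $Q_e(z,k)=0$ we get $Q_e(k,k)\leq0$. For small $\epsilon>0$, the point $y=z-\epsilon e\in\Omega$ therefore satisfies
$$
Q_y(z,z)>0,\qquad Q_y(z,k)=0,\qquad Q_y(k,k)\geq0 .
$$
This is impossible in signature $(1,\rho-1)$.
\end{proof}

\begin{lemma}\label{lem:convex}
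The cone $\Omega$ is convex and $\Ob$ contains no line. For $x,y,z\in\Ob$, we have $xyz\geq0$ and
\begin{equation}\label{eq:KT}
x^2y\geq(x^3)^{2/3}(y^3)^{1/3}.
\end{equation}
If moreover $x^3>0$ and $y\neq0$, then $x^2y>0$.
\end{lemma}

\begin{proof}
For $x,y\in\Omega$, the equality $x^2y=0$ implies $xy^2<0$. The set of pairs with $x^2y>0$ and $xy^2>0$ is therefore open and closed in $\Omega\times\Omega$. It contains the diagonal, hence all pairs. Lemma \ref{lem:flow} with $e=y$ now gives convexity.

For each $z\in\Omega$, the cone $\Omega$ lies in one component of $\{x\mid Q_z(x,x)>0\}$. Thus $\Ob$ contains no line and triple products are nonnegative. Inequality (\ref{eq:KT}) follows from the index inequalities $(x^2y)^2\geq x^3\cdot xy^2$ and $(xy^2)^2\geq y^3\cdot x^2y$.

Finally, suppose $x^3>0$ and $x^2y=0$. As $Q_x$ is negative semidefinite on the orthogonal complement of $x$, and $xy^2\geq0$, we get $xy=0$. For $z\in\Omega$, we then have $Q_z(x,x)>0$, $Q_z(x,y)=0$ and $Q_z(y,y)\geq0$. Hence $y=0$.
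\end{proof}

\subsection{Special classes}
We call an element of $V_\R^\vee$ \emph{special} if it is a real multiple of $x^2$ with $x^3=0$, or is of the form $xy$ with $x^2=0$.

\begin{lemma}\label{lem:special}
The special classes lie in a Zariski closed cone $\Sigma\neq V_\R^\vee$.
\end{lemma}

\begin{proof}
The closure of the graph of $[x]\mapsto[x^2]$ in $\PP(V_\C)\times\PP(V_\C^\vee)$ is irreducible of dimension $\rho-1$. Its part over $\{F=0\}$ has smaller dimension, so it does not dominate $\PP(V_\C^\vee)$. The image of this part contains all nonzero special classes, because $2xy=\lim_{t\to0}(x+ty)^2/t$ if $x^2=0$.
\end{proof}

\subsection{Exceptional classes}
We call $E\in V$ \emph{exceptional} if there is some $\ell\in V^\vee$ such that $\ell(E)=-1$ and the restriction of $Q_E$ to $\ker\ell$ vanishes. The model is the exceptional divisor of the blow-up of a curve, cf.\ \cite{CT}. An exceptional class is primitive, and there is a linear form $\mu\neq0$ with
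\begin{equation}\label{eq:exc}
Exy=\ell(x)\mu(y)+\ell(y)\mu(x).
\end{equation}
In particular, $E^3=-2\mu(E)$. If $E^3=0$, then $\mu=-E^2$.

\begin{lemma}\label{lem:squares}
The squares $E^2$ of the exceptional classes with $E^3=0$ form a finite set.
\end{lemma}

\begin{proof}
Consider the complex algebraic set of all $(E,\ell,\mu)$ which satisfy (\ref{eq:exc}), $\ell(E)=-1$ and $E^3=0$. Let $v$ be the derivative of $E$ along an arc in this set. Differentiating $E^3=0$ gives $\mu(v)=0$, so the derivative of $\mu=-E^2$ is $-2Ev=-2\ell(v)\mu$. Hence only finitely many lines $\C\mu$ occur.

Let $u\in V^\vee$ be a primitive generator of one of these lines, and put
$$
W_u=\{w\in V_\R\mid u(w)=0,\ Q_w|_{\ker u}=0\}.
$$
This is a rational subspace. For $w,w'\in W_u$ we have $ww'=\beta_u(w,w')u$, where $\beta_u$ is a symmetric form which is integral on $W_u\cap V$. If $E$ is exceptional with $E^3=0$ and $E^2\in\Z u$, then $E\in W_u$ and $\beta_u(E,w)=-\ell(w)\beta_u(E,E)$. Thus $\Z E$ is an orthogonal summand of $W_u\cap V$. The nonzero integer $\beta_u(E,E)$ therefore divides the discriminant of the quotient of $W_u\cap V$ by its radical.
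\end{proof}

In the situation of this proof, we call $u$ and $E$ \emph{thin} if $(W_u,\beta_u)$ or $(W_u,-\beta_u)$ embeds isometrically into a real quadratic space of signature $(1,m)$ for some $m$. Otherwise we call them \emph{thick}. These terms are applied to $E$ only when $E^3=0$.

\begin{lemma}\label{lem:thick}
Suppose that $(V,F)$ is the cubic form of a K\"ahler threefold $X$. Then each thick $u$ is a multiple of $\sigma\overline\sigma$ for some $\sigma\in H^{2,0}(X)$.
\end{lemma}

\begin{proof}
The circle action on $V_\R$ given by the Hodge decomposition preserves $F$. It permutes the finitely many lines $\C\mu$, so it fixes $u$. Hence $W_u$ is a Hodge substructure, and $u(\omega)\neq0$ for some K\"ahler class $\omega$. Since $Q_\omega$ restricts to $u(\omega)\beta_u$, the Hodge index theorem shows that $W_u\not\subset H^{1,1}$. A nonzero $\sigma\in W_u^{2,0}$ satisfies $0\neq\sigma\overline\sigma=\beta_u(\sigma,\overline\sigma)u$.
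\end{proof}

\begin{lemma}\label{lem:avoid}
There is a nonempty open cone $\mathcal U\subset V_\R^\vee$ with the following property. For each $q\in\mathcal U\cap V^\vee$ and each sufficiently large integer $n$, every exceptional class $E$ with $nq(E)=E^3$ has cube zero and is thick.
\end{lemma}

\begin{proof}
We first arrange that $q(E)\neq0$ for all thin $E$. For thin $u$, either $W_u$ has at most two isotropic lines, or $\pm\beta_u$ has signature $(1,m)$ with $m\geq2$. Let $u,u'$ be non-proportional and of the second kind, and let $w\in W_u$, $w'\in W_{u'}$. The form $Q_{w'}$ has rank at most two and restricts to $u(w')\beta_u$ on $W_u$. Hence $u(w')=0$, and likewise $u'(w)=0$. It follows that $ww'$ vanishes on $\ker u$ and on $\ker u'$, so $ww'=0$. For general $x$, the spaces $W_u$ of the second kind are thus nondegenerate and mutually orthogonal for $Q_x$, and their sum is direct.

Consequently, there is a nonempty open cone of forms $q$ which vanish on no isotropic line of any thin $W_u$. As $\beta_u(E,E)$ is bounded, the directions of thin classes accumulate only at such lines. The hyperplanes $\{q(E)=0\}$ are therefore locally finite in this cone, and we remove them.

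Next, let $\Gamma\subset\PP(V_\C)$ be the Zariski closure of the exceptional classes with $E^3\neq0$. Cascini and Tasin \cite[Section 3]{CT} proved that for a nondegenerate cubic form, the set $\{[x]\mid\operatorname{rk}Q_x\leq2,\ x^3\neq0\}$ has dimension at most one. So $\Gamma\cap\{F=0\}$ is finite. We obtain $\mathcal U$ by also requiring that $q$ has no zero on this finite set.

Fix an integral $q\in\mathcal U$. It suffices to show that there are only finitely many exceptional $E$ such that $E^3\neq0$ and $q(E)$ divides $E^3$. By the Nullstellensatz, $\gcd(q(E),E^3)$ is bounded on the primitive integral points of $\Gamma$. Hence $q(E)$ is bounded for the classes in question. Since $\ell$ is integral and nonzero, (\ref{eq:exc}) gives $\|\mu\|=O(\|E\|)$ and so $E^3=O(\|E\|^2)$. Infinitely many such classes would thus accumulate at a common zero of $q$ and $F$ on $\Gamma$, and there is none.
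\end{proof}

\section{Proof of Theorem \ref{thm:volume}}

We apply Lemmas \ref{lem:flow} and \ref{lem:convex} to $N^1(X)_\R$. If $E$ is a prime divisor, then $Q_E$ has at most one positive eigenvalue, by the Hodge index theorem on a resolution of $E$.

Let $D$ be a big class with divisorial Zariski decomposition $D=P+\sum a_iE_i$, where $a_i>0$. Let $\gamma_D=\langle D^2\rangle$ be the positive intersection product. By \cite{BFJ}, $\gamma_D$ depends continuously on $D$, and $3\gamma_D$ is the derivative of $\vol$ at $D$. In particular, $\gamma_D(D)=\vol(D)$ and $\gamma_D(E_i)=0$. Moreover, $P$, $\gamma_D$ and $\vol(D)$ are simultaneous limits of the pushforwards of $A$, $A^2$ and $A^3$, for nef classes $A$ on modifications of $X$. The Hodge index inequality for $A$ yields
\begin{equation}\label{eq:hodge}
Pz^2\leq\gamma_D(z)^2/\vol(D)\qquad\text{for all }z\in N^1(X)_\R .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
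Let $G$ be the set of big classes $D\in\Omega$ such that $\gamma_D$ is positive on $\Ob\setminus\{0\}$. It is open and contains the ample cone. We claim that
\begin{equation}\label{eq:key}
\gamma_D(x)^2\geq\vol(D)\,(D^3)^{1/3}(x^3)^{2/3}\qquad\text{for }D\in G,\ x\in\Omega .
\end{equation}
The set $(x+\sum\R_{\geq0}E_i)\cap\Ob$ is compact, because $\gamma_D$ is constant on it. Let $z$ be a point of this set at which $F$ is maximal. If $E_iz^2>0$, then by Lemma \ref{lem:flow} we could add a small multiple of $E_i$ and increase $F$. Hence $E_iz^2\leq0$ for all $i$. By (\ref{eq:KT}) and (\ref{eq:hodge}),
$$
(D^3)^{1/3}(x^3)^{2/3}\leq(D^3)^{1/3}(z^3)^{2/3}\leq Dz^2\leq Pz^2\leq\gamma_D(x)^2/\vol(D).
$$
This proves (\ref{eq:key}). Taking $x=D$, we find $\vol(D)\geq D^3$ on $G$.

It remains to see that $G$ is closed in $\Omega$. A limit $D\in\Omega$ of points of $G$ satisfies $\vol(D)\geq D^3>0$, so it is big. By continuity, it satisfies (\ref{eq:key}), and $\gamma_D\geq0$ on $\Ob$. Suppose that $\gamma_D(y)=0$ for some nonzero $y\in\Ob$. For $x=D+ty$ with $t\to\infty$, the left hand side of (\ref{eq:key}) is constant, while $x^3\geq3tD^2y\to\infty$. This contradiction shows $D\in G$. Hence $G=\Omega$.
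\end{proof}

\section{The second Chern class of minimal threefolds}

\subsection{A lower bound on prime divisors}
The aim of this subsection is the following result. For rigid non-movable surfaces on Calabi--Yau threefolds, the bound is due to Wilson \cite[Section 2]{Wi}, whose reduction by flops we follow.

\begin{proposition}\label{prop:lower}
Let $Y$ be a smooth projective threefold with $K_Y$ nef and $K_Y^3=c_2(Y)K_Y=0$. If $E$ is a prime divisor with $c_2(Y)E<0$, then $c_2(Y)E\geq-6$ and $K_Y^2E=0$.
\end{proposition}

We begin with divisors that are swept out by conics.

\begin{lemma}\label{lem:conics}
Let $E$ be a prime divisor on a smooth projective threefold $Y$ with $K_Y|_E\equiv0$. Let $R\subset B\times Y$ be a flat family over a smooth projective curve $B$, such that $\varphi:R\to Y$ is birational onto $E$. Suppose that all fibres of $\pi:R\to B$ are isomorphic to plane conics, and that a general fibre $C$ is smooth with $h^0(N_{C/Y})=1$. Then $c_2(Y)E\geq-4$.
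\end{lemma}

\begin{proof}
The surface $R$ is a local complete intersection. Let $\mathcal N$ be its normal bundle in $B\times Y$, let $\omega=\omega_{R/B}$, and let $T=\varphi^*T_Y-\mathcal N$ be the virtual relative tangent bundle. The relative anticanonical embedding into a $\PP^2$-bundle gives the usual identities $c_2(T)=\delta=-\omega^2$, where $\delta\geq0$ is the degree of the discriminant. Since $\det\mathcal N=\omega\otimes\varphi^*K_Y^{-1}\equiv\omega$, we obtain
$$
c_2(Y)E=c_2(T)-\omega^2+c_2(\mathcal N)=2\delta+c_2(\mathcal N).
$$
By deformation theory and relative duality, $\mathcal M=R^1\pi_*(\mathcal N^\vee\otimes\omega)$ is the pullback to $B$ of the cotangent sheaf of the Hilbert scheme of $Y$, and $\pi_*\mathcal N=\mathcal M^\vee$. In particular, $\mathcal M$ has rank one. We have $\mathcal N^\vee\otimes\omega\simeq\mathcal N\otimes\varphi^*K_Y$, and $\varphi^*K_Y$ is the pullback of a line bundle of degree zero on $B$. Grothendieck--Riemann--Roch for $\mathcal N^\vee\otimes\omega$ thus gives
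$$
c_2(\mathcal N)=\deg\mathcal M-\deg\mathcal M^\vee=2\deg(\mathcal M/\mathcal M_{tors})+\operatorname{length}\mathcal M_{tors}.
$$

The map from $B$ to the Hilbert scheme is birational onto its image. Let $m_x$ be the multiplicity of the branch of the image given by $x\in B$. Then
$$
\deg(\mathcal M/\mathcal M_{tors})=2g(B)-2-\sum(m_x-1).
$$
Consider a singular branch, of embedding dimension $e\geq2$. The torsion of $\mathcal M$ at $x$ surjects onto the torsion of the pullback of the cotangent sheaf of this branch. That pullback is presented by a Jacobian matrix of rank $e-1$ whose entries vanish to order at least $m_x$, and to order at least $m_x(m_x-1)$ if $e=2$. In either case, its torsion has length at least $2(m_x-1)$. Therefore $c_2(\mathcal N)\geq4g(B)-4\geq-4$.
\end{proof}

\begin{lemma}\label{lem:contraction}
Let $g:Y\to Z$ be a $K_Y$-trivial extremal divisorial contraction of a smooth projective threefold, whose exceptional divisor $E$ satisfies $K_Y|_E\equiv0$. Then $c_2(Y)E\geq-6$.
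\end{lemma}

\begin{proof}
The divisor $-E$ is $g$-ample, and $R^ig_*\OO_Y=R^ig_*\OO_Y(-E)=0$ for $i>0$ by Kawamata--Viehweg vanishing.

Suppose first that $g(E)$ is a curve. A component $C$ of a general fibre of $E\to g(E)$ is a $(-2)$-curve on the preimage of a general hyperplane section of $Z$, and $E$ cuts out a reduced divisor on this surface. Hence $-EC\leq2$ and, since $C$ moves, $h^0(N_{C/Y})=1$. Let $R\to B$ be the family of these curves over the normalization of their closure in the Hilbert scheme. It maps birationally onto $E$.

Each member $C'$ is supported in a fibre of $g$. As these fibres have dimension at most one, $H^1(\OO_{C'})=0$, and so $h^0(\OO_{C'})=1$. Thus $C'$ is connected and has no embedded points; its reduced components are smooth rational curves, by the same vanishing. Since $-EC'\leq2$, it is a smooth rational curve, a union of two such curves meeting transversally at one point, or a double structure on $\PP^1$ with nilradical $\OO(-1)$. These are the three plane conics, so Lemma \ref{lem:conics} applies.

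Suppose now that $g(E)$ is a point. Then $E$ is an integral Gorenstein surface with $-K_E$ ample and $\chi(\OO_E)=1$. By (\ref{eq:RR}), $c_2(Y)E=12-2d$, where $d=K_E^2$. We may thus assume $d\geq10$. For such surfaces of degree $d\geq3$, the divisor $-K_E$ is very ample and embeds $E$ as a surface spanning $\PP^d$ \cite{HW,Re}.

Let $R$ be the minimal resolution of the normalization of $E$, and let $H$ be the pullback of $-K_E$. Then $K_R+H=-\Theta$ with $\Theta$ effective, and $\Theta\neq0$ because $d>9$. So $K_R+H$ is negative on an extremal ray. This ray is not spanned by a $(-1)$-curve, by minimality of $R$, and $R\not\simeq\PP^2$, because $d>4$. Hence $R$ is a $\PP^1$-bundle whose fibres $C$ satisfy $HC=\Theta C=1$. They map to lines in $\PP^d$.

The surface $E$ is not a cone, as it has embedding dimension at most three at each point. Therefore $R$ is the normalization of $E$ and $\Theta$ is the conductor. A branch of a plane curve singularity with conductor exponent one is smooth. It follows that $R\to Y$ is an immersion along a general fibre $C$. So there is an exact sequence $0\to\OO\to N_{C/Y}\to\OO(-2)\to0$, and Lemma \ref{lem:conics} applies again.
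\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Choose a small rational $\epsilon>0$ and a general effective $A\sim_\Q7K_Y$, and run the minimal model program for the klt pair $(Y,\epsilon E+A)$. As long as $K$ is nef and Cartier, each contracted ray is $(K+\epsilon E)$-negative. It is therefore spanned by a curve $C$ with $-(K+\epsilon E)C\leq6$ \cite{Ka}, which forces $KC=0$ and $EC<0$. After a sequence of flops, we thus reach a smooth model $Y'$ on which either $8K_{Y'}+\epsilon E'$ is nef, or the transform $E'$ is contracted by a $K$-trivial extremal contraction $g$.

We have $c_2(Y')K_{Y'}=-24\chi(\OO_Y)=0$, and $c_2(Y')E'\leq c_2(Y)E<0$ by (\ref{eq:flop}). Miyaoka's theorem excludes the first alternative. By Lemma \ref{lem:contraction}, and since $K_Y^2E=K_{Y'}^2E'$, it remains to show $K_{Y'}|_{E'}\equiv0$.

Otherwise, $g(E')$ is a curve of positive canonical degree. A general member $S$ of a free pluricanonical system then contains a nontrivial fibre of $g$, hence a $K_S$-trivial rational curve. But $K_S$ is nef and $K_S^2=c_2(S)=0$ by adjunction. So each component of $S$ is abelian, bielliptic, or properly elliptic with smooth reduced fibres. None of these contains such a curve.
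\end{proof}

\subsection{An upper bound for Calabi--Yau threefolds}

\begin{lemma}\label{lem:immersion}
Let $D$ be a big integral divisor on a Calabi--Yau threefold $X$. There are an integer $m$, depending only on $b_2(X)$, and an effective divisor $M$ with $|mD-M|\neq\emptyset$, such that $c_2(X)H\leq24M^2H$ for every ample divisor $H$.
\end{lemma}

\begin{proof}
We use two effective results. By Birkar \cite[Theorem 1.1]{Bi}, a fixed multiple of any nef and big integral Weil divisor on a canonical threefold with $K\equiv0$ defines a birational map. We apply this on a minimal model of $D$, which has the same sections, and see that the mobile part $M_0$ of a fixed multiple of $D$ is big. Secondly, a big mobile divisor becomes nef after flops. A fixed multiple $m_0$ of it then defines a birational morphism onto a normal variety \cite{Ko93,OP}.

Given a big mobile divisor $M_i$, put $L=m_0M_i$, and suppose that $|L|$ contracts some divisor. The Jacobians of quadruples of sections of $L$ span a subsystem of $|K_X+4L|=|4L|$. Its fixed part $J$ is supported exactly on the contracted divisors. Hence $M_{i+1}=L+(4L-J)$ is big and mobile, and each divisor contracted by $|m_0M_{i+1}|$ is a component of $J$.

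Not all components of $J$ are contracted by $|m_0M_{i+1}|$. Otherwise, on the model where $M_{i+1}$ is nef, some component would be covered by contracted curves $C$ with $JC<0$, by the negativity lemma \cite[Lemma 3.6.2]{BCHM}. Then $5LC=JC<0$, although $L$ is mobile.

The number of contracted divisors is less than $b_2(X)$ and drops at each step. So we reach a mobile divisor $M$ which defines an immersion outside a subset of codimension two, and such that $|mD-M|\neq\emptyset$ for some $m$ depending only on $b_2(X)$. Outside codimension two, $T_X^\vee(2M)$ is generated by the sections $s\,dt-t\,ds$, where $s,t\in H^0(X,M)$. Its restriction to a general member of $|kH|$, $k\gg0$, is thus generated outside finitely many points, hence nef. Nef bundles on surfaces satisfy $c_2\leq c_1^2$ \cite[Theorem 8.2.1]{La}. This gives $(c_2(X)+12M^2)H\leq36M^2H$.
\end{proof}

\begin{proposition}\label{prop:CY}
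Fix $(V,F)$ as in Section \ref{sec:cubic}. Suppose that $c\in V_\R^\vee$ does not lie on the boundary of the dual cone $\Omega^\vee$ of any component $\Omega$ of the positive index cone. Then for all sufficiently large $\lambda$, there is no Calabi--Yau threefold $X$ with cubic form $(V,F)$ such that $c_2(X)=\lambda c$ and $c$ is nonnegative on effective divisors.
\end{proposition}

\begin{proof}
Let $X$ be such a threefold. We may fix the component $\Omega$ containing its ample cone, and an integral class $D\in\Omega$. By Theorem \ref{thm:volume}, $\Omega$ consists of big classes, so $c\in\Omega^\vee$. By assumption, $c$ is then positive on $\Ob\setminus\{0\}$. Let $H$ be a multiple of an ample divisor class with $c(H)=1$, and put
$$
\mathcal K=\{x\in\Ob\mid xHE\geq0\text{ for all prime divisors }E\}.
$$
This closed cone contains $H$. Let $x$ maximize $F$ on the compact set $\mathcal K\cap\{c=1\}$; then $x^3>0$. We claim that
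\begin{equation}\label{eq:max}
x^2E\leq x^3\,c(E)\qquad\text{for all prime divisors }E.
\end{equation}
This is clear if $x^2E\leq0$. If $x^2E>0$, then $xHE\neq0$ by the Hodge index theorem on $E$, and so $xHE>0$. Also, $EHE'\geq0$ for every prime divisor $E'\neq E$. Together with Lemma \ref{lem:flow}, this shows that $x+tE\in\mathcal K$ for small $t>0$. Differentiating $F/c^3$ in this direction gives (\ref{eq:max}).

Since $D$ is big, (\ref{eq:max}) implies $x^2D\leq x^3c(D)$. By (\ref{eq:KT}), we get $x^3\geq D^3/c(D)^3$. Thus $(x,H)$ lies in the compact set
$$
\{(x,H)\in\Ob\times\Ob\mid c(x)=c(H)=1,\ x^3\geq D^3/c(D)^3\},
$$
which does not depend on $X$. On this set, $x^2H>0$ by Lemma \ref{lem:convex}.

Take $m$ and $M$ from Lemma \ref{lem:immersion}. Since $x\in\mathcal K$, we have $0\leq MxH\leq mDxH$. The Hodge index inequality for $H$ now gives
$$
\lambda=c_2(X)H\leq24M^2H\leq24\,\frac{(MxH)^2}{x^2H}\leq24m^2\,\frac{(DxH)^2}{x^2H}.
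$$
The right hand side is bounded independently of $X$.
\end{proof}

\section{Threefolds with divisible Pontryagin class}

\begin{proposition}\label{prop:divisible}
For each $b$ there is an $r_0$ with the following property. Let $Y$ be a smooth projective threefold with Betti numbers at most $b$, which is not the blow-up of a smooth projective threefold along a smooth curve. Suppose that $p_1(Y)$ is divisible by a prime $r\geq r_0$. Then $p_1(Y)$ is special, or $Y$ is a Calabi--Yau threefold and $c_2(Y)$ is nonnegative on effective divisors.
\end{proposition}

\begin{proof}
Write $K=K_Y$, $p_1=p_1(Y)$ and $c_2=c_2(Y)$. We repeatedly use that an integer which is divisible by $r$ and bounded in terms of $b$ vanishes. By Hard Lefschetz, equalities between real combinations of algebraic classes in $H^4(Y,\R)$ can be tested on $N^1(Y)$. The divisors with $p_1E\in\{2,4,7\}$ from Section \ref{sec:prelim} cannot occur, so there are four cases.

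\smallskip
\emph{Case 1: $Y$ is Fano, or $K$ is nef and big.} In the latter case, $K^3\leq-64\chi(\OO_Y)$ by the Miyaoka--Yau inequality. In both cases, $Y$ belongs to finitely many deformation types, by the boundedness of Fano threefolds and by \cite[Section 5]{ST19} or \cite{MST}. Hence $p_1=0$, which is special.

\smallskip
\emph{Case 2: $Y$ is a del Pezzo fibration.} Let $x$ be the class of a fibre, so that $x^2=0$. The number $p_1x$ is three times the signature of a del Pezzo surface, hence zero. As $Y$ has Picard number two, $p_1$ is a multiple of $xH$ for $H$ ample.

\smallskip
\emph{Case 3: $f:Y\to S$ is a conic bundle.} Let $\Delta$ be the discriminant, a nodal curve, and write $e$ for the Euler number. Counting singular fibres, we find
\begin{equation}\label{eq:conic}
p_1f^*h=-3\Delta h\quad\text{for }h\in N^1(S),\qquad e(Y)=2e(S)-\Delta(K_S+\Delta),
\end{equation}
cf.\ \cite{ST20,HSY}. So all intersection numbers of $\Delta$ with divisors are divisible by $r$. The Betti numbers of $S$ are at most $b$, and hence $\Delta(K_S+\Delta)=0$. As the relative Picard number is one, a smooth rational component of $\Delta$ meets the other components at least twice. Thus $K_S+\Delta$ is nonnegative, hence zero, on each component of $\Delta$.

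We claim that $\Delta^2=0$. To prove this, we may successively contract all $(-1)$-curves disjoint from $\Delta$. If $K_S+\Delta$ is then not nef, it is negative on an extremal curve $C\not\subset\Delta$. This is a fibre of a ruling or a line in $\PP^2$, and $\Delta C\leq2$. By divisibility $\Delta C=0$, and so $\Delta^2=0$. If $K_S+\Delta$ is nef, then its square is zero or, by the logarithmic Miyaoka--Yau inequality \cite{Mi84},
$$
0<(K_S+\Delta)^2\leq3e(S\setminus\Delta)\leq3e(S).
$$
Here we used that $e(\Delta)$ is the number of nodes of $\Delta$. Hence $\Delta^2=K_S^2-(K_S+\Delta)^2$ is bounded, and the claim follows.

Let $h$ be ample on $S$. If $\Delta=0$, then (\ref{eq:conic}) shows that $p_1$ is a multiple of $(f^*h)^2$. Otherwise, $x=f^*\Delta$ satisfies $x^2=0$. The class $p_1-\frac32Kx$ vanishes on $f^*N^1(S)$, so it is a multiple of $xf^*h$. In both cases, $p_1$ is special.

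\smallskip
\emph{Case 4: $K$ is nef and $K^3=0$.} The number $p_1K=-2c_2K=48\chi(\OO_Y)$ is bounded, hence zero. By Proposition \ref{prop:lower}, a prime divisor $E$ with $c_2E<0$ would satisfy $0<p_1E\leq12$. Therefore $c_2$ is nonnegative on effective divisors.

Suppose that the Kodaira dimension $\kappa$ is $1$ or $2$. Let $x\in N^1(Y)$ satisfy $K^\kappa x\equiv0$. Then $x$ is numerically trivial on a general fibre of the Iitaka fibration; for $\kappa=1$ this follows from the Hodge index theorem on the fibre. For $H$ ample and any $t\in\Q$, the class $H+tx+mK$ is thus big for $m\gg0$. As $c_2K=0$, we get $c_2(H+tx)\geq0$ for all $t$, and so $c_2x=0$.

If $\kappa=2$, this shows that $c_2$, and hence $p_1$, is a multiple of $K^2$. If $\kappa=1$, then $K^2=0$ and $c_2$ vanishes on the kernel of the symmetric form $Q_K$ on $N^1(Y)$, so that $p_1=-2c_2=Ky$ for some $y$. In both cases, $p_1$ is special.

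Finally, let $\kappa=0$. By the Beauville--Bogomolov decomposition, a Galois \'etale cover of $Y$ is an abelian threefold, a product of a K3 surface with an elliptic curve, or a simply connected Calabi--Yau threefold. In the first case, $p_1=0$. In the second, the deck group acts diagonally. An invariant ample class on the K3 surface descends to a class $x$ with $x^3=0$, and $p_1$ is a multiple of $x^2$. In the third case, $h^{1,0}(Y)=h^{2,0}(Y)=0$, and $K$ is trivial because $\chi(\OO_Y)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

A K\"ahler threefold has $b_2>0$, and if its fundamental group is finite, then $H_2(X,\Q)$ is spanned by spheres. Theorem \ref{thm:main} is therefore a special case of the following.

\begin{theorem}\label{thm:general}
Let $X$ be a smooth oriented $6$-manifold such that $H_2(X,\Q)$ is nonzero and spanned by spheres. Then the oriented homotopy type of $X$ contains infinitely many pairwise non-homeomorphic smooth manifolds, none of which is homeomorphic to a K\"ahler manifold.
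\end{theorem}

\begin{proof}
Let $(V,F)$ be the cubic form of $X$, let $b$ bound its Betti numbers, and let $N$ be as in Lemma \ref{lem:surgery}. The divisibility of $p_1$ is a homeomorphism invariant. It is thus enough to find nonzero classes $p\in p_1(X)+NV^\vee$, divisible by arbitrarily large primes, such that $(V,F,p)$ is not the triple of a K\"ahler threefold with Betti numbers at most $b$. This is clear if $F$ is degenerate, so we assume that it is not.

\smallskip
\emph{Step 1: The choice of $p$.} Let $\Lambda\subset V^\vee$ be the subgroup generated by the thick classes $u$. Let $\mathcal S\subset\Lambda$ be the set of all sums $3\sum_{j=1}^kE_j^2$, where $0\leq k\leq b$ and the $E_j$ are thick exceptional classes. It contains $0$ and is finite by Lemma \ref{lem:squares}. Choose distinct large primes $r_s$, $s\in\mathcal S$, which do not divide $N$ and to which Proposition \ref{prop:divisible} applies. By the Chinese remainder theorem, there is some $a\in N\Lambda$ with $a-s\in r_s\Lambda$ for all $s\in\mathcal S$.

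A nonempty open cone meets every coset of $NV^\vee$. We can therefore choose $q\in p_1(X)+NV^\vee$ in the cone $\mathcal U$ of Lemma \ref{lem:avoid}, such that $q\notin\Sigma$ and $c=-q/2$ satisfies the assumption of Proposition \ref{prop:CY}. Put
$$
p=nq+a,
$$
where $n\gg0$ is divisible by all $r_s$ and $n\equiv1\bmod N$. Then $p\in p_1(X)+NV^\vee$. For every $s\in\mathcal S$, the class $p-s$ is divisible by $r_s$. It does not lie in $\Sigma$, because $(p-s)/n\to q$. In particular, $p$ is nonzero and divisible by a prime that we may take as large as we like.

Suppose that $(V,F,p)$ is the triple of a K\"ahler threefold $Y_0$ with Betti numbers at most $b$. By Lin's theorem, we may assume that $Y_0$ is projective. Let
$$
Y_0\to Y_1\to\dots\to Y_k=Y
$$
be a maximal sequence of blow-downs to smooth curves in smooth projective threefolds; note that $k<b$. We identify cohomology classes on $Y_j$ with their pullbacks to $Y_0$. Let $E_j\in V$ be the class of the exceptional divisor of $Y_{j-1}\to Y_j$.

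\smallskip
\emph{Step 2: Each $E_j$ is a thick exceptional class.} A holomorphic $2$-form on $Y_0$ comes from $Y_{j-1}$, where it restricts to zero on the exceptional ruled surface. By Lemma \ref{lem:thick}, all elements of $\Lambda$ thus vanish on $E_j$. Let $-\ell_j$ be the coefficient of $E_j$ in the decomposition
$$
V=\bigl(H^2(Y_j,\Z)/\mathrm{torsion}\bigr)\oplus\Z E_1\oplus\dots\oplus\Z E_j .
$$
Assume inductively that for $i<j$, the class $E_i$ is exceptional with respect to $\ell_i$, has cube zero and is thick. Then $\ell_i(E_j)=0$ and $E_i^2E_j=0$, so $E_iE_j=0$ by (\ref{eq:exc}). Also, $E_jxy=0$ for $x,y\in H^2(Y_j)$. Hence $E_j$ is exceptional with respect to $\ell_j$.

If $C_i$ is the centre of the $i$-th blow-up, then $p_1(Y_{i-1})=p_1(Y_i)+E_i^2-2[C_i]$. When $E_i^3=0$, we have $[C_i]=-E_i^2$. Therefore
\begin{equation}\label{eq:shift}
p=p_1(Y_{j-1})+3\sum_{i<j}E_i^2 .
\end{equation}
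Since a $\PP^1$-bundle over a curve has signature zero, we obtain
$$
nq(E_j)=p(E_j)=p_1(Y_{j-1})E_j=E_j^3 .
$$
By Lemma \ref{lem:avoid}, $E_j$ has cube zero and is thick. This completes the induction.

\smallskip
\emph{Step 3: Conclusion.} As in (\ref{eq:shift}), we have $p_1(Y)=p-s$ for some $s\in\mathcal S$. So $p_1(Y)$ is divisible by $r_s$. It is not special, because special classes pull back to special classes and $p-s\notin\Sigma$. By Proposition \ref{prop:divisible}, $Y$ is a Calabi--Yau threefold and $c_2(Y)$ is nonnegative on effective divisors.

In particular, $h^{2,0}(Y_0)=0$. By Lemma \ref{lem:thick}, there are no thick classes at all. Hence $k=0$, $a=0$ and $c_2(Y)=-p/2=nc$. For $n\gg0$, this contradicts Proposition \ref{prop:CY}.
\end{proof}

\section{Examples of homotopy equivalent projective threefolds}

We prove Theorem \ref{thm:example} by performing logarithmic transformations on a conic bundle.

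\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $S\to\PP^1$ be the rational elliptic surface given by a general pencil of cubics, and let $\Delta$ be a smooth fibre. By \cite{AM,Sa}, a nontrivial \'etale double cover of $\Delta$ gives rise to a smooth projective conic bundle $f:Y\to S$ of relative Picard number one with discriminant $\Delta$. It has no rational section.

The geometric generic fibre of $Y\to\PP^1$ is a ruled surface over an elliptic curve $A$. It does not have a unique section of minimal self-intersection, as this would descend to a rational section of $f$. By Atiyah's classification \cite{At}, it is therefore $\PP(\OO\oplus L)$ with $\deg L=0$, or the surface $(A\times\PP^1)/A[2]$ over $A/A[2]\simeq A$.

This description spreads out over a small disc $U$ around a general point of $\PP^1$. Choose a coordinate $t$ on $\PP^1$ such that $U$ is centred at $0$ and the fibre of $Y$ over $\infty$ is smooth. Write $S_U=(U\times\C^*)/\tau(t)^\Z$ with $0<|\tau|<1$. A line bundle of relative degree zero on $S_U$ is given by a character of $\tau^\Z$ depending on $t$. In both cases, we thus get an action of $\C^*$ on $Y_U$ over $U$, in which $z$ covers the translation by $z$ or by $z^2$ on $S_U$.

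Let $n=4k+1$, and let $\widetilde U\to U$ be the cover $t=s^n$. The $n$-th roots of unity act freely on $Y_U\times_U\widetilde U$ by $(w,s)\mapsto(\zeta w,\zeta s)$. The map $(w,s)\mapsto s^{-1}w$ identifies the quotient with $Y_U$ away from $t=0$. Gluing in this quotient, and doing the same for $S$, we obtain a conic bundle $Y_n\to S_n$ with smooth total space, with the same discriminant and the same double cover.

The surface $S_n$ arises from $S$ by a single logarithmic transformation of order $n$. It is rational \cite{FM}, and $\Delta=n\phi$, where $\phi=-K_{S_n}$. As $\phi^2=0$, the class $\phi$ is primitive, and the pair $(H^2(S_n,\Z),\phi)$ is independent of $n$ up to isometry. The threefold $Y_n$ is projective and simply connected, and
$$
H^2(Y_n,\Z)=H^2(S_n,\Z)\oplus\Z y_n,\qquad y_n=-K_{Y_n/S_n}.
$$
Since $S_n$ is rational and $\Delta$ is connected, $H^3(Y_n,\Z)$ is torsion free \cite{Za}. It vanishes, because $b_2(Y_n)=11$ and $e(Y_n)=24$ by (\ref{eq:conic}).

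We claim that $y_n^3$ is independent of $n$. Make the base change $t=s^n$ over all of $\PP^1$. The normalized pullback of $Y_n$ is obtained from the pullback of $Y=Y_1$ by regluing the part over $\widetilde U$ via $w\mapsto s^{-1}w$. As a smooth manifold, it is the fibre sum with the bundle over $S^2$ whose clutching function is given by the circle action on the central fibre. This is compatible with the relative anticanonical bundles over the base surfaces. Hence $ny_n^3=ny_1^3+\nu$, where $\nu$ is a characteristic number of that bundle over $S^2$ and does not depend on $n$. Since $\nu$ is divisible by all $n=4k+1$, it vanishes. This proves the claim.

For $x,x'\in H^2(S_n,\Z)$, we have $y_nxx'=2xx'$ and $y_n^2x=-\Delta x=-n\phi x$, see \cite[Section 3]{HSY}. The class $y=y_n+k\phi$ therefore satisfies
$$
yxx'=2xx',\qquad y^2x=-\phi x,\qquad y^3=y_1^3 .
$$
So all $Y_n$ have isomorphic cubic forms. The oriented homotopy type of a simply connected smooth $6$-manifold with torsion free homology is determined by $b_3$, the cubic form, $w_2$ and the reduction of $p_1$ modulo $48$ \cite[Theorem 2]{OV}. Hence infinitely many of the $Y_n$ have the same oriented homotopy type.

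Finally, the cubic form of $Y_n$ is the product of a linear form and an irreducible quadric. Thus $H^2(S_n,\Z)$ is the only hyperplane on which it vanishes. By (\ref{eq:conic}), the values of $p_1(Y_n)$ on this hyperplane form the group $3n\Z$. The threefolds $Y_n$ are therefore pairwise non-homeomorphic.
\end{proof}

\end{document}
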